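\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rms}[1]{\lVert #1\rVert_{\mathrm{rms}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\Dm}{D_{\mathrm m}}
\newcommand{\ISPNG}{\textsc{ISPNG}}
\newcommand{\VRPG}{\textsc{Vis-Reg-PG}}
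\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gap}{Gap}

\title{Learning Equilibria in Adversarial Team Markov Games:\\
A Short Proof via Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adversarial team Markov game (ATMG), agents with a common payoff play
against one opponent. \citet{KYP24} proved that a nested policy gradient method
learns an $\epsilon$-approximate Nash equilibrium of any such game from bandit
feedback, using polynomially many iterations and samples. We give a short,
self-contained proof of their theorem for the same algorithm.

Earlier analyses study how the adversary's best response varies with the team's
policy, and then run gradient descent on the resulting max function. We do not
differentiate the max function or prove any continuity of the best response.
Instead, quadratic growth bounds the change of the max function directly, and a
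single inequality for a projected step handles both loops of the algorithm. The
argument also lowers the sample bound from $\tilde O(\epsilon^{-16})$ to
$\tilde O(\epsilon^{-9})$, without raising the exponent of any other parameter.
\end{abstract}

\section{Introduction}

Markov games \citep{Shapley53} model agents whose joint actions determine both
their rewards and the next state of their environment. Nash equilibria are hard
to compute even when there is only one state \citep{DGP09}, so guarantees for
learning them require structure. Policy gradient methods succeed under pure
competition between two players \citep{DFG20} and in Markov potential games
\citep{LOPP22}. Adversarial team Markov games mix competition with cooperation:
$n$ agents, who randomize independently, try to minimize a reward that one
adversary tries to maximize.

\citet{KAPVCS23} showed how to compute approximate equilibria of an ATMG whose
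model is known. \citet{KYP24} then showed how to learn them from sampled
trajectories. Their algorithm, \ISPNG, regularizes the adversary's state-action
visitation measure and alternates an approximate best response of the adversary
with a gradient step of the team. Their proof establishes H\"older continuity of
the best response under coupled constraints, applies Danskin's theorem, develops
stochastic gradient descent for weakly smooth functions, and treats the inner
loop with Moreau envelopes.

The closest later work, and the simplest alternative route we know, is that of
\citet{KVGP25} on zero-sum convex Markov games. They work in policy space, where
the constraints are uncoupled. From hidden strong concavity they obtain a
proximal Polyak--\L ojasiewicz (PL) condition and quadratic growth, and from
these a Lipschitz best response, on which their convergence results rest. Their
game has two players, but their min-max results allow a nonconvex minimizer, as a
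team requires. Both routes pass through a regularity theorem for the best
response, which suggests the following question. Other related work is discussed
in Appendix~\ref{app:related}.
\begin{equation}
\parbox{0.85\linewidth}{\centering\itshape
Can one prove that \ISPNG{} learns a Nash equilibrium without any regularity
theory for the best response or the max function?}
\tag{$\star$}
\end{equation}

\subsection{Our Contributions}

We answer $(\star)$ affirmatively, by a new proof of the main theorem of
\citet[Theorem~3.3]{KYP24}. Below, $\calS$ is the state space, $\calA_i$ and
$\calB$ are the action spaces, $\gamma$ is the discount factor, and $\rho$ is the
initial distribution.

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]
In every ATMG, \ISPNG{} with bandit feedback returns a policy profile of expected
Nash gap at most $\epsilon$. The numbers of iterations and samples are
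\[
\mathsf{poly}\Big(\frac1\epsilon,\ |\calS|,\ \sum_{i=1}^n|\calA_i|+|\calB|,\
\frac1{1-\gamma},\ \frac1{\min_s\rho(s)}\Big).
\]
\end{theorem}

The proof consists of three lemmas of a few lines each, two routine estimates,
and a telescoping sum. All of them are proved here, and no result of the papers
we cite is assumed. We have no need for Danskin's theorem, Moreau envelopes,
gradient mappings, or the convexity of the set of visitation measures. The
algorithm and its regularizer are due to \citet{KYP24}, and the use of quadratic
growth in policy space is due to \citet{KVGP25}. Our contribution is the direct
path from there to the equilibrium guarantee.

\subsection{Technical Overview}

Let $\Phi(x)$ be the best regularized value that the adversary can obtain against
the team policy $x$. To use $\Phi$ as a potential, we need only an upper bound on
$\Phi(x')$ after the team moves from $x$ to $x'$. Suppose that the adversary
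reacts by switching from a near-optimal reply $y$ to the new optimum $y'$. By
smoothness, the team's move makes this switch more attractive by at most
$L\norm{y'-y}\norm{x'-x}$. By quadratic growth, the switch had a cost of order
$\mu\norm{y'-y}^2$ before the move. Whatever $y'$ is, the net gain is thus
$O(L^2\norm{x'-x}^2/\mu)$. This is already the descent inequality we need
(Lemma~\ref{lem:descent}).

Apart from smoothness and sampling, the Markov structure enters only once. If a
deviation is rescaled state by state, the performance difference formula turns
its gain into a directional derivative, minus a quadratic term that comes from
the regularizer (Lemma~\ref{lem:dom}). At the adversary's optimum this gives
quadratic growth. At any other point, and for any player, it gives a feasible
direction of improvement.

Finally, a noisy projected step does almost as well as a step along any such
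direction (Lemma~\ref{lem:step}). For the adversary, this means linear
convergence up to noise. For the team, it means that $\Phi$ drops whenever some
member has a good deviation \emph{at the current iterate}. So we never have to
transfer stationarity from one point to another.

\section{Preliminaries}

\paragraph{Notation.}
We write $\norm{\cdot}$ for the Euclidean norm, $\Proj_\calZ$ for Euclidean
projection onto $\calZ$, and $\Delta(\cdot)$ for a probability simplex. For a
random vector $\xi$, put $\rms{\xi}=(\E\norm{\xi}^2)^{1/2}$. The symbol $O$ hides
absolute constants, and $\tilde O$ also hides logarithmic factors.

\subsection{Basic Definitions and Facts}

Gradients of a function on a convex set are taken within the affine hull of that
set. An implementation may use ambient gradients instead, because a component
orthogonal to the hull has no effect on a projected step. A function $f$ is
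\emph{$L$-smooth} if $\nabla f$ is $L$-Lipschitz. In that case
$|f(z')-f(z)-\ip{\nabla f(z)}{z'-z}|\le\frac L2\norm{z'-z}^2$.

\begin{definition}[Quadratic Growth]\label{def:qg}
For a continuous function $f(x,y)$ on a product of compact convex sets, let
\[
\Phi(x)=\max_y f(x,y),\qquad \delta(x,y)=\Phi(x)-f(x,y).
\]
We say that $f$ has \emph{$\mu$-quadratic growth} if for every $x$ there is a
point $y^\star$ such that $\delta(x,y)\ge\frac\mu2\norm{y-y^\star}^2$ for all $y$.
\end{definition}

\subsection{Adversarial Team Markov Games}

An ATMG has a finite state space $\calS$, finite action sets
$\calA_1,\dots,\calA_n$ for the team and $\calB$ for the adversary, a discount
factor $\gamma\in[0,1)$, and an initial distribution $\rho$ of full support. At
step $h=0,1,\dots$, the players see the state $s_h$ and choose actions
$a_h=(a_{1,h},\dots,a_{n,h})$ and $b_h$. The adversary receives
$r_h=r(s_h,a_h,b_h)\in[0,1]$, each team member receives $-r_h/n$, and the next
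state is drawn from $P(\cdot\mid s_h,a_h,b_h)$. The players know neither $r$ nor
$P$. Each observes only the states, its own actions and its own rewards.

\subsubsection{Policies, Value Function, and Visitation Measures}

Player $i$ uses a stationary policy $x_i\in\calX_i=\Delta(\calA_i)^\calS$, and the
adversary uses $y\in\calY=\Delta(\calB)^\calS$. Let $\calX=\prod_i\calX_i$. The
value, the state visitation measure, and the adversary's state-action visitation
measure are
\[
V(x,y)=\E\sum_{h\ge0}\gamma^hr_h,\qquad
d(s)=\sum_{h\ge0}\gamma^h\Pr(s_h=s),\qquad
\lambda_{s,b}=\sum_{h\ge0}\gamma^h\Pr(s_h=s,\,b_h=b).
\]
Note that $d(s)\ge\rho(s)$. The \emph{mismatch coefficient} $\Dm$ is the supremum
of $d(s)/\rho(s)$ over all states and policy profiles. Throughout,
\[
S=|\calS|,\qquad N=\sum_{i=1}^n|\calA_i|+|\calB|,\qquad \beta=\frac1{1-\gamma},
\qquad \rmin=\min_s\rho(s),\qquad L=5N\beta^3,
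\]
and $D$ is any upper bound on $\Dm$. Since $1\le\Dm\le\beta/\rmin$, the choice
$D=\beta/\rmin$ is always available.

\begin{definition}[Nash Gap]
$\Gap(x,y)$ is the largest of the gains $V(x,y)-V(x_i',x_{-i},y)$ and
$V(x,y')-V(x,y)$, over all $i$, $x_i'\in\calX_i$ and $y'\in\calY$. The profile
$(x,y)$ is an \emph{$\epsilon$-Nash equilibrium} if $\Gap(x,y)\le\epsilon$.
\end{definition}

\paragraph{Regularization and Exploration.}
A single parameter $0<\nu\le1/(N\beta)$ serves both purposes. Put
\[
R(x,y)=\tfrac12\norm{\lambda}^2,\qquad V^\nu=V-\nu R,\qquad
\mu=\frac{\nu\rmin^2}{4N}.
\]
The \emph{truncated} sets $\calX_i^\nu$, $\calX^\nu$ and $\calY^\nu$ consist of the
policies that give every action probability at least $\nu$ in every state.

\subsubsection{The Gradient Estimators}

We use the estimators chosen by \citet{KYP24}, which go back to
\citet{Williams92}, \citet{DFG20} and \citet{ZNYSW21}. Each player can compute
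its estimator from its own observations.

\begin{definition}[Team Estimator]\label{def:team}
Draw a length $\ell\ge1$ with $\Pr(\ell>h)=\gamma^h$, and play $(x,y)$ for $\ell$
steps. The estimate $\hat g_i$ of player $i$ is the average, over $M$ independent
repetitions, of
\[
\Big(\sum_{h<\ell}r_h\Big)\Big(\sum_{h<\ell}\nabla\log x_i(a_{i,h}\mid s_h)\Big).
\]
We write $\hat g_x=(\hat g_1,\dots,\hat g_n)$.
\end{definition}

\begin{definition}[Adversary Estimator]\label{def:adv}
Sample $K$ independent trajectories of $H$ steps under $(x,y)$. Let $\hat\lambda$
be the average of $\sum_{h<H}\gamma^he_{s_h,b_h}$, where $e_{s,b}$ is a standard
basis vector. Let $\hat g_y$ be the average, over the same trajectories, of
\[
\sum_{h<H}\gamma^h\big(r_h-\nu\hat\lambda_{s_h,b_h}\big)\Psi_h,
\qquad\text{where}\quad \Psi_h=\sum_{k=0}^h\nabla\log y(b_k\mid s_k).
\]
\end{definition}

\section{Main Results}

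Section~\ref{sec:opt} gives two inequalities that make no reference to games.
Section~\ref{sec:alg} recalls the algorithm, and Section~\ref{sec:analysis} states
the structural lemma and the main theorem. The proofs are in
Appendices~\ref{app:opt} and~\ref{app:atmg}.

\subsection{Min-Max Optimization under Quadratic Growth}\label{sec:opt}

The first lemma says that the gradient at \emph{any} reply $y$ gives a quadratic
upper bound on the max function, with an error equal to the suboptimality of $y$.

\begin{lemma}[Descent Inequality]\label{lem:descent}
Let $f$ be $L$-smooth with $\mu$-quadratic growth, where $0<\mu\le L$. For all
$x$, $x'$ and $y$,
\[
\Phi(x')\le\Phi(x)+\ip{\nabla_xf(x,y)}{x'-x}+\frac{3L^2}{2\mu}\norm{x'-x}^2
+\delta(x,y).
\]
\end{lemma}

The second lemma measures the progress of one projected step. It holds for every
realization of the gradient estimate, so the estimate may be biased.

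\begin{lemma}[One Projected Step]\label{lem:step}
Let $\calZ$ be closed and convex, and let $\eta,\theta,D>0$ satisfy
$\eta\theta\le D$. Suppose that $z,\bar z\in\calZ$, a vector $g$ and a real number
$G$ satisfy
\[
G\le D\ip{g}{\bar z-z}-\frac\theta2\norm{\bar z-z}^2.
\]
Then for every vector $\hat g$, the point $z^+=\Proj_\calZ(z+\eta\hat g)$ satisfies
\[
\ip{g}{z^+-z}-\frac1{2\eta}\norm{z^+-z}^2
\ \ge\ \frac{\eta\theta}{D^2}\,G-\frac\eta2\norm{\hat g-g}^2.
\]
\end{lemma}

\subsection{Learning Nash Equilibria in Adversarial Team Markov Games}
\label{sec:alg}

Algorithms~\ref{alg:outer} and~\ref{alg:inner} are those of \citet{KYP24}, with
both truncation levels set to $\nu$. The team and the adversary take turns, and
no player sees another's policy or actions.

\begin{algorithm}[ht]
\caption{Independent Stochastic Policy-Nested-Gradient (\ISPNG)}\label{alg:outer}
\begin{algorithmic}[1]
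\State Let every $x_i^0$ be the uniform policy.
\For{$t=0,\dots,T_x-1$}
  \State $y^t\gets\VRPG(x^t)$
  \State Compute $\hat g_1,\dots,\hat g_n$ at $(x^t,y^t)$.
         \Comment{Definition~\ref{def:team}}
  \State $x_i^{t+1}\gets\Proj_{\calX_i^\nu}(x_i^t-\eta_x\hat g_i)$
         \Comment{for every team member $i$}
\EndFor
\State \Return $(x^*,y^*)=(x^{t^*},y^{t^*})$, with $t^*$ uniform on
       $\{0,\dots,T_x-1\}$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Visitation-Regularized Policy Gradient, $\VRPG(x)$}\label{alg:inner}
\begin{algorithmic}[1]
\State Let $y_0$ be the uniform policy.
\For{$k=0,\dots,T_y-1$}
  \State Compute $\hat g_y$ at $(x,y_k)$. \Comment{Definition~\ref{def:adv}}
  \State $y_{k+1}\gets\Proj_{\calY^\nu}(y_k+\eta_y\hat g_y)$
\EndFor
\State \Return $y_{T_y}$.
\end{algorithmic}
\end{algorithm}

We have fixed two details of the original description. First, it returns the best
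iterate, whereas we return a random one, whose index can be drawn before play
begins. Our guarantee then holds a fortiori for the iterate of smallest Nash gap.
Second, its inner loop is written with the mean reward $\E[r_h\mid s_h,b_h]$,
whereas we use the observed reward $r_h$, as bandit feedback requires. Our proof
covers both choices.

\subsection{Analyzing Independent Stochastic Policy-Nested-Gradient}
\label{sec:analysis}

The next lemma supplies the hypotheses of both Lemma~\ref{lem:descent} and
Lemma~\ref{lem:step}.

\begin{lemma}[Gradient Domination with a Quadratic Term]\label{lem:dom}
Let $(x,y)\in\calX^\nu\times\calY^\nu$.
\begin{enumerate}
\item[(i)] For every $y'\in\calY^\nu$ there is $\bar y\in\calY^\nu$ with
$\norm{\bar y-y}\le\norm{y'-y}$ and
\[
V^\nu(x,y')-V^\nu(x,y)\le D\ip{\nabla_yV^\nu(x,y)}{\bar y-y}
-\frac\mu2\norm{y'-y}^2.
\]
\item[(ii)] For every $i$ and $x_i'\in\calX_i^\nu$ there is
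$\bar x_i\in\calX_i^\nu$ with
\[
V(x,y)-V(x_i',x_{-i},y)\le D\ip{-\nabla_{x_i}V(x,y)}{\bar x_i-x_i}.
\]
\end{enumerate}
\end{lemma}

\begin{theorem}[Main Result; Formally in Theorem~\ref{thm:formal}]\label{thm:main}
For every ATMG and every $\epsilon\in(0,1]$, Algorithm~\ref{alg:outer} can be tuned
so that $\E[\Gap(x^*,y^*)]\le\epsilon$. The number of outer iterations and the
expected total number of sampled transitions are, respectively,
\[
O\bigg(\frac{D^3S^{3/2}N^4}{(1-\gamma)^{10}\rmin^2\,\epsilon^3}\bigg)
\qquad\text{and}\qquad
\tilde O\bigg(\frac{D^{13}S^{9/2}N^{16}}{(1-\gamma)^{38}\rmin^8\,\epsilon^9}\bigg).
\]
\end{theorem}

In particular, each player's expected gain from its best deviation is at most
$\epsilon$, which is the conclusion of \citet[Theorem~3.3]{KYP24}. The explicit
tuning in their Theorem~C.3 uses order $\epsilon^{-5}$ outer iterations and order
$\epsilon^{-16}$ trajectories. With $D=\Dm$, no exponent in our two bounds exceeds
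its counterpart in that tuning.

\section{Conclusion and Future Work}

\paragraph{Conclusions.}
The polynomial guarantee for \ISPNG{} follows from one gradient domination
inequality and two elementary facts about smooth optimization. Continuity of the
adversary's best response is not needed as an intermediate step.

\paragraph{Future Work.}
We have not optimized the exponents. Most samples are spent in the inner loop,
which restarts at every call and uses large batches, so warm starts and variance
reduction are natural next steps. It would also be interesting to know whether
the guarantee can depend on $\rho$ through $\Dm$ alone.

\appendix

\section{Further Related Work}\label{app:related}

\subsection{Team Games}
Teams facing one adversary were studied by \citet{vSK97}, and \citet{AKPVM23} gave
a gradient method for Nash equilibria in the normal-form case. Having a single
opponent matters: with two players on each side, the problem is
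$\mathsf{PPAD}$-complete even at inverse-polynomial accuracy \citep{APSY26}.

\subsection{Reinforcement Learning}
The performance difference formula is due to \citet{KL02}. \citet{AKLM21} used it
to prove gradient domination for directly parametrized policies, which is
essentially Lemma~\ref{lem:dom}(ii). \citet{BPV26} extend gradient domination to
concave utilities in games by applying the single-agent result to a linearized
reward. Lemma~\ref{lem:dom}(i) uses the same linearization but keeps its quadratic
remainder. Linear convergence of policy gradient for strongly concave utilities is
due to \citet{ZKBSW20}; see \citet{FHH24} for stochastic methods. Smoothness bounds
like those of Lemma~\ref{lem:smooth} are standard \citep{AKLM21,LOPP22}.

\subsection{Optimization}
The cancellation in Lemma~\ref{lem:descent} is the mechanism behind classical
stability results under second-order growth \citep{BS00}. It also underlies the
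smoothness of max functions under a PL condition \citep{NSHLR19,KVGP25}. Reading an
approximate maximizer as an inexact descent inequality follows \citet{DGN14}, who
treat convex problems. Lemma~\ref{lem:step} measures progress by the quadratic
model of the step, as in the proximal PL analysis of \citet{KNS16} and the
forward--backward envelope analysis of \citet{FH24}.

\section{Min-Max Optimization under Quadratic Growth}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Let $y'$ maximize $f(x',\cdot)$, so that $\Phi(x')=f(x',y')$. Apply smoothness in
$x$, and then replace $\nabla_xf(x,y')$ by $\nabla_xf(x,y)$:
\[
\Phi(x')\le f(x,y')+\ip{\nabla_xf(x,y)}{x'-x}+L\norm{y'-y}\norm{x'-x}
+\frac L2\norm{x'-x}^2.
\]
Quadratic growth at $x$ gives
$\frac\mu4\norm{y'-y}^2\le\frac\mu2\norm{y'-y^\star}^2+\frac\mu2\norm{y-y^\star}^2
\le\delta(x,y')+\delta(x,y)$. By Young's inequality,
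\[
L\norm{y'-y}\norm{x'-x}\le\delta(x,y')+\delta(x,y)+\frac{L^2}\mu\norm{x'-x}^2.
\]
Substitute this bound, and use $f(x,y')+\delta(x,y')=\Phi(x)$ and $L\le L^2/\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $m(w)=\ip{g}{w-z}-\frac1{2\eta}\norm{w-z}^2$. The function
$m(w)+\ip{\hat g-g}{w}$ is $(1/\eta)$-strongly concave, and $z^+$ maximizes it over
$\calZ$. Hence for every $w\in\calZ$,
\[
m(z^+)-m(w)\ge\ip{\hat g-g}{w-z^+}+\frac1{2\eta}\norm{w-z^+}^2
\ge-\frac\eta2\norm{\hat g-g}^2.
\]
Choose $w=z+\frac{\eta\theta}D(\bar z-z)$, which lies in $\calZ$. For this point,
\[
m(w)=\frac{\eta\theta}{D^2}\Big(D\ip{g}{\bar z-z}-\frac\theta2\norm{\bar z-z}^2\Big)
\ge\frac{\eta\theta}{D^2}\,G.\qedhere
\]
\end{proof}

\section{Adversarial Team Markov Games}\label{app:atmg}

Appendix~\ref{app:smooth} records the smoothness bounds, Appendix~\ref{app:dom}
proves Lemma~\ref{lem:dom}, and Appendix~\ref{app:est} bounds the errors of the
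estimators. Appendix~\ref{app:main} proves the main theorem. We repeatedly use
$\sum_{h\ge0}(h+1)\gamma^h=\beta^2$ and $\sum_{h\ge0}(h+1)^2\gamma^h\le2\beta^3$.

\subsection{Smoothness and Truncation}\label{app:smooth}

\begin{lemma}\label{lem:smooth}
On $\calX\times\calY$ we have $0\le R\le\beta^2/2$ and $\norm{\nabla R}\le L$. The
function $V^\nu$ is $L$-smooth, and its values lie in an interval of length
$2\beta$. Moreover, any one player's policy can be replaced by a truncated policy
while changing $V$ by at most $\nu L$.
\end{lemma}

\begin{proof}
For a direction $v=(v_1,\dots,v_{n+1})$ in the space of policy profiles, put
$|v|_*=\sum_i\max_s\norm{v_{i,s}}_1$. By Cauchy--Schwarz, $|v|_*\le\sqrt N\norm v$.

Let $q_h$ be the law of the history of states and actions through step $h$. The
probability of a history is a product of environment probabilities and of $h+1$
policy entries for each player. Each derivative along $v$ replaces one policy entry
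by the corresponding entry of $v$, in all possible ways. Take absolute values and
sum over histories, from the last step backwards. An untouched factor contributes
$1$, and a replaced factor of player $i$ contributes at most
$\max_s\norm{v_{i,s}}_1$. Therefore
\[
\norm{\partial_v^jq_h}_1\le\big((h+1)|v|_*\big)^j,\qquad j=0,1,2.
\]
Each of $W=V$ and $W=\lambda$ has the form $\sum_h\gamma^hB_hq_h$, where the linear
maps $B_h$ do not increase the $\ell_1$ norm. The series and its first two
derivatives converge uniformly, and
\[
\norm W_1\le\beta,\qquad\norm{\partial_vW}_1\le\beta^2|v|_*,\qquad
\norm{\partial_v^2W}_1\le2\beta^3|v|_*^2.
\]
The product rule gives $R\le\beta^2/2$, $|\partial_vR|\le\beta^3|v|_*$ and
$|\partial_v^2R|\le3\beta^4|v|_*^2$. Since $\nu\beta\le1$, we obtain
$|\partial_v^2V^\nu|\le5\beta^3|v|_*^2\le L\norm v^2$ and
$-\beta/2\le V^\nu\le\beta$.

Finally, for a player with $A$ actions, replace the policy $\pi$ by
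$(1-\nu A)\pi+\nu\mathbf 1$. This is a move with $|v|_*\le2\nu N$, so it changes $V$
by at most $2\nu N\beta^2\le\nu L$.
\end{proof}

\subsection{Gradient Domination: Proof of Lemma~\ref{lem:dom}}\label{app:dom}

\begin{proof}
Freeze all players but one. That player faces a Markov decision process, whose
kernel we again call $P$. Let $\pi,\pi'$ be two of its truncated policies. Write
$d,d'$ for their state visitation measures, and $\lambda_s=d(s)\pi_s$ and
$\lambda'_s=d'(s)\pi'_s$ for this player's state-action measures. The player
maximizes
\[
F(\pi)=\ip c\lambda-\frac\kappa2\norm\lambda^2.
\]
In part (i), $c$ is the mean of $r$ given the state and the player's action, and
$\kappa=\nu$. In part (ii), $c$ is the corresponding mean of $-r$, and $\kappa=0$.

Fix the reward vector $u=c-\kappa\lambda$. Let $Q$ be the action-value function of
$\pi$ for this reward, and let $J(s)=\ip{Q_s}{\pi_s}$. Multiply the Bellman equation
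$Q_{s,a}=u_{s,a}+\gamma\sum_{s'}P(s'\mid s,a)J(s')$ by $\lambda'_{s,a}$ and sum. This
gives $\ip Q{\lambda'}=\ip u{\lambda'}+\ip{d'-\rho}J$. Since
$\ip\rho J=\ip u\lambda$, we get the performance difference formula
\begin{equation}\label{eq:pdl}
\ip u{\lambda'-\lambda}=\sum_sd'(s)\ip{Q_s}{\pi'_s-\pi_s}.
\end{equation}
It holds with any policy in place of $\pi'$. Apply it to $\pi+tw$, divide by $t$,
and let $t\downarrow0$. By the chain rule,
$\ip{\nabla F(\pi)}w=\sum_sd(s)\ip{Q_s}{w_s}$ for every feasible direction $w$.
Now define
\[
\bar\pi_s=\pi_s+\frac{d'(s)}{D\,d(s)}(\pi'_s-\pi_s).
\]
The coefficient lies in $[0,1]$, because $d'(s)\le D\rho(s)\le D\,d(s)$. So $\bar\pi$
is a truncated policy, and $\norm{\bar\pi-\pi}\le\norm{\pi'-\pi}$. By
\eqref{eq:pdl},
\[
D\ip{\nabla F(\pi)}{\bar\pi-\pi}=\ip u{\lambda'-\lambda}
=F(\pi')-F(\pi)+\frac\kappa2\norm{\lambda'-\lambda}^2.
\]
This proves (ii). For (i), observe that
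\[
d'(s)(\pi'_s-\pi_s)=(\lambda'_s-\lambda_s)-\big(d'(s)-d(s)\big)\pi_s .
\]
Here $d'(s)\ge\rmin$, $\norm{\pi_s}\le1$ and
$|d'(s)-d(s)|\le\sqrt N\norm{\lambda'_s-\lambda_s}$. Thus
$\rmin\norm{\pi'-\pi}\le2\sqrt N\norm{\lambda'-\lambda}$, that is,
$\nu\norm{\lambda'-\lambda}^2\ge\mu\norm{\pi'-\pi}^2$.
\end{proof}

\subsection{Regarding the Gradient Estimators}\label{app:est}

\begin{lemma}\label{lem:est}
Let $(x,y)\in\calX^\nu\times\calY^\nu$ and $H\ge\beta\ln(4\beta^2K)$. Then
\[
\rms{\hat g_x-\nabla_xV(x,y)}\le\frac L{\sqrt{\nu M}},\qquad
\rms{\hat g_y-\nabla_yV^\nu(x,y)}\le\frac L{\sqrt{\nu K}}.
\]
\end{lemma}

\begin{proof}
For a fixed function $\varphi$ of a finite history, $\nabla\E\varphi$ is the
expectation of $\varphi$ times the sum of the scores along that history. A player's
score $\nabla\log\pi(a_h\mid s_h)$ has norm at most $1/\pi(a_h\mid s_h)\le1/\nu$. Its
second moment given $s_h$ is at most $\sum_a1/\pi(a\mid s_h)$. So the scores of one
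step have rms norm at most $\sqrt{N/\nu}$, even when stacked over players.

\emph{The team.} Since $V=\E\sum_{h<\ell}r_h$, the estimator is unbiased. Given
$\ell$, one sample has rms norm at most $\ell^2\sqrt{N/\nu}$. Also
$\E\ell^4\le\E[\ell(\ell+1)(\ell+2)(\ell+3)]=24\beta^4$. The mean squared error is
therefore at most $24\beta^4N/(\nu M)\le L^2/(\nu M)$.

\emph{The adversary.} Put $u_h=r_h-\nu\lambda_{s_h,b_h}\in[-1,1]$. By the chain rule,
\[
\nabla_yV^\nu=\sum_{h\ge0}\gamma^h\,\E[u_h\Psi_h].
\]
This stays true if $r_h$ is replaced by $\E[r_h\mid s_h,b_h]$. We have
$\rms{\Psi_h}\le(h+1)\sqrt{N/\nu}$, and $\norm{\Psi_h}\le(h+1)/\nu$ always. The choice
of $H$ gives $(H+1)\gamma^H\le2\beta e^{-H/(2\beta)}\le1/\sqrt K$, and hence
\[
\sum_{h\ge H}\gamma^h\le\frac\beta{\sqrt K},\qquad
\sum_{h\ge H}(h+1)\gamma^h=(H\beta+\beta^2)\gamma^H\le\frac{\beta^2}{\sqrt K}.
\]
Let $\tilde g$ be $\hat g_y$ with $\lambda$ in place of $\hat\lambda$. Both $\tilde g$
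and $\hat\lambda$ are averages of $K$ independent samples, of rms norm at most
$\beta^2\sqrt{N/\nu}$ and $\beta$ respectively. Adding the sampling error and the
omitted tail gives
\[
\rms{\tilde g-\nabla_yV^\nu}\le\frac{2\beta^2\sqrt{N/\nu}}{\sqrt K},\qquad
\rms{\hat\lambda-\lambda}\le\frac{2\beta}{\sqrt K}.
\]
For every outcome of the sampling,
$\norm{\hat g_y-\tilde g}\le\nu\norm{\hat\lambda-\lambda}\sum_h\gamma^h(h+1)/\nu
=\beta^2\norm{\hat\lambda-\lambda}$. The total error is thus at most
$4\beta^3\sqrt{N/(\nu K)}\le L/\sqrt{\nu K}$.
\end{proof}

\subsection{Analysis of \ISPNG: Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{theorem}\label{thm:formal}
Let $\epsilon\in(0,1]$, $\nu=\epsilon/(10DL\sqrt S)$ and $\mu=\nu\rmin^2/(4N)$. Run
Algorithm~\ref{alg:outer} with
\begin{gather*}
\eta_x=\frac\mu{3L^2},\qquad T_x=\Big\lceil\frac{2\beta}{\mu\nu^2}\Big\rceil,\qquad
M=\Big\lceil\frac1{\nu^3}\Big\rceil,\\
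\eta_y=\frac1L,\qquad
T_y=\Big\lceil\frac{LD^2}\mu\ln\frac{4\beta}{\mu\nu^2}\Big\rceil,\qquad
K=\Big\lceil\frac{L^2D^2}{\mu^2\nu^3}\Big\rceil,\qquad
H=\big\lceil\beta\ln(4\beta^2K)\big\rceil.
\end{gather*}
Then $\E[\Gap(x^*,y^*)]\le\epsilon$.
\end{theorem}

\begin{proof}
Note that $\nu\le1/(N\beta)$ and $\mu\le1\le\min\{L,D\}$. Let $\Phi$ and $\delta$ be as
in Definition~\ref{def:qg}, for $f=V^\nu$ on $\calX^\nu\times\calY^\nu$.

\medskip\noindent\emph{Step 1: quadratic growth.}
Let $y^\star$ maximize $V^\nu(x,\cdot)$ over $\calY^\nu$. Apply
Lemma~\ref{lem:dom}(i) at $(x,y^\star)$. The inner product is nonpositive by
optimality, so $\delta(x,y')\ge\frac\mu2\norm{y'-y^\star}^2$ for all
$y'\in\calY^\nu$. Together with Lemma~\ref{lem:smooth}, this verifies the hypotheses
of Lemma~\ref{lem:descent}.

\medskip\noindent\emph{Step 2: the inner loop.}
Fix $x$, and put $\delta_k=\delta(x,y_k)$ and $g=\nabla_yV^\nu(x,y_k)$.
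Lemma~\ref{lem:dom}(i), applied at $(x,y_k)$ with $y'=y^\star$, gives the hypothesis
of Lemma~\ref{lem:step} with $G=\delta_k$ and $\theta=\mu$. By smoothness and that
lemma,
\[
\delta_k-\delta_{k+1}\ge\ip g{y_{k+1}-y_k}-\frac L2\norm{y_{k+1}-y_k}^2
\ge\frac\mu{LD^2}\,\delta_k-\frac1{2L}\norm{\hat g_y-g}^2.
\]
Lemma~\ref{lem:est} gives $\E\norm{\hat g_y-g}^2\le\mu^2\nu^2/D^2$, and
$\delta_0\le2\beta$. Unrolling the recursion,
\begin{equation}\label{eq:inner}
\E\,\delta_{T_y}\le2\beta\,e^{-\mu T_y/(LD^2)}+\frac{\mu\nu^2}2\le\mu\nu^2.
\end{equation}
In particular, $\E\,\delta(x^t,y^t)\le\mu\nu^2$ for every $t$.

\medskip\noindent\emph{Step 3: the outer loop.}
Put $\epsilon_0=\epsilon/10=DL\nu\sqrt S$ and $\theta=2\epsilon_0/S$, so that
$\eta_x\theta\le1\le D$. At iteration $t$, let $g=-\nabla_xV^\nu(x^t,y^t)$ and
$\hat g=-\hat g_x$. Since $\calX^\nu$ is a product, the team's separate updates
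amount to $x^{t+1}=\Proj_{\calX^\nu}(x^t+\eta_x\hat g)$. By Lemmas~\ref{lem:smooth}
and~\ref{lem:est},
\[
\norm{g+\nabla_xV(x^t,y^t)}\le L\nu,\qquad\rms{\hat g-g}\le2L\nu.
\]
Let $G_t\ge0$ be the largest gain that a team member can obtain at $(x^t,y^t)$ by
deviating to a truncated policy. Lemma~\ref{lem:dom}(ii) provides
$\bar x\in\calX^\nu$ with $G_t\le D\ip{-\nabla_xV(x^t,y^t)}{\bar x-x^t}$. It differs
from $x^t$ in only one player's policy, so $\norm{\bar x-x^t}^2\le2S$. Hence both
$DL\nu\norm{\bar x-x^t}$ and $\frac\theta2\norm{\bar x-x^t}^2$ are at most
$2\epsilon_0$, and
\[
G_t-4\epsilon_0\le D\ip g{\bar x-x^t}-\frac\theta2\norm{\bar x-x^t}^2.
\]
Apply Lemma~\ref{lem:descent} and then Lemma~\ref{lem:step}:
\begin{align*}
\Phi(x^t)-\Phi(x^{t+1})+\delta(x^t,y^t)
&\ge\ip g{x^{t+1}-x^t}-\frac1{2\eta_x}\norm{x^{t+1}-x^t}^2\\
&\ge\frac{\eta_x\theta}{D^2}(G_t-4\epsilon_0)-\frac{\eta_x}2\norm{\hat g-g}^2.
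\end{align*}
Take expectations and average over $t$. By telescoping and \eqref{eq:inner}, the left
side becomes at most $2\beta/T_x+\mu\nu^2\le2\mu\nu^2=6\eta_xL^2\nu^2$. The noise term
is at most $2\eta_xL^2\nu^2$. Therefore
\[
\E\,G_{t^*}\le4\epsilon_0+\frac{8D^2L^2\nu^2}\theta=8\epsilon_0.
\]

\medskip\noindent\emph{Step 4: the original game.}
Since $0\le R\le\beta^2/2$, a deviation of the adversary within $\calY^\nu$ raises $V$
by at most $\delta(x^*,y^*)+\nu\beta^2/2$. By Lemma~\ref{lem:smooth}, allowing
untruncated deviations adds at most $\nu L$ to any player's gain. Thus
\[
\E[\Gap(x^*,y^*)]\le8\epsilon_0+\mu\nu^2+\frac{\nu\beta^2}2+\nu L
\le8\epsilon_0+2\nu L\le\epsilon.\qedhere
\]
\end{proof}

It remains to count. The algorithm performs $T_x$ outer iterations and $T_xT_y$ inner
iterations, and it samples $T_x(T_yKH+M\beta)$ transitions in expectation. With the
tuning above,
\[
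T_x=O\Big(\frac{N\beta}{\rmin^2\nu^3}\Big),\qquad
T_x(T_yKH+M\beta)=\tilde O\Big(\frac{D^4N^7\beta^{11}}{\rmin^8\nu^9}\Big).
\]
Substituting $1/\nu=50DN\beta^3\sqrt S/\epsilon$ gives the bounds of
Theorem~\ref{thm:main}.

\end{document}
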